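\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\step}[2]{\medskip\noindent\textbf{\emph{Step #1.} #2}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{The asymptotic classification of hyperoctahedral quantum groups}
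\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2009, Banica and Speicher started the study of compact matrix quantum groups containing the symmetric group $S_n$. Their intertwiners are linear combinations of partitions. Raum and Weber classified the orthogonal ones for which single partitions suffice, the easy quantum groups. We drop the easiness assumption. We show that for large $n$ every quantum group between $S_n$ and $U_n^+$ has a set of leading partitions, which counts its intertwiners and governs its Haar state. We then solve the large $n$ classification problem between $S_n$ and $H_n^+$: such a quantum group is a semi-direct product, or it is asymptotically easy. New examples show that the word ``asymptotically'' cannot be omitted.
\end{abstract}

\maketitle

\section*{Introduction}

By the work of Woronowicz \cite{Wo87,Wo88}, a compact matrix quantum group is determined by its intertwiners. In 2009, Banica and Speicher \cite{BS09} applied this principle to \emph{homogeneous} quantum groups, those which contain the permutation group $S_n$. Here every intertwiner is a linear combination of maps indexed by partitions. If the intertwiner spaces are spanned by such maps, the quantum group is called \emph{easy}. The classification of orthogonal easy quantum groups was completed by Raum and Weber \cite{RW16}. Its last and largest part concerned the quantum subgroups of the free hyperoctahedral quantum group $H_n^+$.

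Not all homogeneous quantum groups are easy \cite{RW15}, and the problem of classifying them without this assumption has been taken up in \cite{Ba21,GW20,GW22,Ma20}. It meets two obstacles.
\begin{itemize}
\item[(1)] In the easy case, one shortens a partition until a known one appears. When the same operations are applied to a linear combination, its terms may cancel.
\item[(2)] The asymptotic formulas for the Haar state, which lead to laws of characters and to de Finetti theorems \cite{BS09,BCS12}, start from a basis consisting of partitions. In general there is no such basis.
\end{itemize}

In this article, we overcome both when $n$ is large compared to the number of points. Denote by $\Fix_G(l)$ the space of fixed vectors of the $l$-th tensor power of the fundamental representation $u$, by $h$ the Haar state, and by $N_l$ the number of partitions of $l$ points. We write $|p|$ for the number of blocks of $p$, and $(n)_b=n(n-1)\cdots(n-b+1)$.

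\begin{theoremintro}[Theorem \ref{ThLeading}]
Let $S_n\subset G\subset O_n^+$ and $n>8l^2N_l^2$. There is a set $\cL_G(l)$ of partitions of $l$ points such that $\dim\Fix_G(l)=|\cL_G(l)|$ and
\[\Big|\sqrt{(n)_{|p|}(n)_{|q|}}\;h(u_{i_1j_1}\cdots u_{i_lj_l})-\delta_{pq}1_{\cL_G(l)}(p)\Big|\leq\frac{3l}{\sqrt n}\]
for all multi-indices $i,j$ with kernels $p,q$. The same holds for $S_n\subset G\subset U_n^+$ and any tensor product of $l$ copies of $u$ and $\bar u$.
\end{theoremintro}

We call the elements of $\cL_G(l)$ the \emph{leading partitions} of $G$. Our main result determines them in the hyperoctahedral case. Following \cite{RW16}, put
\[\pi_k=a_1\ldots a_ka_k\ldots a_1a_1\ldots a_ka_k\ldots a_1,\]
and let $H_n^{[\pi_k]}$ be the easy quantum group with category $\langle\pi_k\rangle$.

\begin{theoremintro}[Theorem \ref{ThMain}]
For every $l$ there is an $n_0$ such that for $n\geq n_0$ every compact quantum group $S_n\subset G\subset H_n^+$
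\begin{itemize}
\item[(i)] either is group-theoretical (and hence one of the semi-direct products of \cite{RW15}),
\item[(ii)] or has the same fixed vectors as $S_n^+$ or as $\Z_2\times S_n^+$ on at most $l$ points,
\item[(iii)] or satisfies $\cL_G(m)=\langle\pi_k\rangle(m)$ for some $k$ and all $m\leq l$.
\end{itemize}
\end{theoremintro}

Thus, apart from the semi-direct products, linear combinations of partitions produce no new dimensions of intertwiner spaces and no new limit laws. It is tempting to expect that they produce no new quantum groups either. This is true for one natural class of relations, and false in general.

\begin{theoremintro}[Corollary \ref{CorExact}, Theorem \ref{ThExample}]
Let $n$ be large compared to $l$.
\begin{itemize}
\item[(a)] Every quantum subgroup of $H_n^+$ defined by linear combinations of partitions from $\bigcup_k\langle\pi_k\rangle$ on at most $l$ points is easy.
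\item[(b)] There is a quantum group $H_n\subset G\subset H_n^+$, defined by linear combinations of partitions on at most $32$ points, which is neither easy nor group-theoretical.
\end{itemize}
\end{theoremintro}

We do not classify these quantum groups for a fixed $n$. There, further examples occur, see Remark \ref{RemSign}.

Our proof rests on an idea of Raum and Weber \cite[Sections 4 and 5]{RW16}. They glue a partition to its mirror image in order to isolate a forbidden subword. The words which survive this test have the shape of a tree, and they are classified by the largest $\pi_k$ hidden in them. The point of the present article is that gluing to the mirror image, unlike a general composition, is stable under small perturbations. So it can be applied to leading partitions, and we show that it is strong enough to carry almost the whole classification. One exceptional word on eight points is left over, and an exact computation excludes it.

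Section \ref{SectHom} fixes the notation and Section \ref{SectHistory} collects the earlier results. Leading partitions are constructed in Section \ref{SectLeading}, where we also characterize easiness by a compatibility between different dimensions. Section \ref{SectWords} contains the combinatorics, and Section \ref{SectClass} the proof of the main theorem. In Section \ref{SectExamples} we pass to Hilbert space representations in order to construct the new examples.

\section{Homogeneous quantum groups}\label{SectHom}

We recall the notions that we need. See \cite{BS09} and \cite[Section 1]{RW16} for more background.

\subsection{Fixed vectors}

A compact matrix quantum group $G\subset O_n^+$ is given by a Hopf $*$-algebra $\mathcal O(G)$ generated by the self-adjoint entries of an orthogonal matrix $u=(u_{ij})$, with $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. It is \emph{homogeneous} if it contains $S_n$, acting by permutation matrices. The orthogonal projection $E$ from $(\C^n)^{\otimes l}$ onto $\Fix_G(l)$ has the entries
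\[E_{ij}=h(u_{i_1j_1}\cdots u_{i_lj_l}).\]
These projections commute with all intertwiners.

The space $\Fix_G(l)$ is invariant under cyclic rotation of the tensor legs, and under their reversal combined with complex conjugation. Frobenius reciprocity identifies $(\C^n)^{\otimes(r+s)}$ unitarily with the Hilbert--Schmidt operators from $(\C^n)^{\otimes s}$ to $(\C^n)^{\otimes r}$, and fixed vectors with intertwiners. In this picture, $E$ is a corner of the trace preserving conditional expectation onto the commutant of $u^{\otimes r}\oplus u^{\otimes s}$. Hence it is a contraction for the operator norm:
\begin{equation}\label{EqContr}
\|E(T)\|\leq\|T\|.
\end{equation}
For $G\subset U_n^+$, each tensor leg carries a color, $u$ or $\bar u$, as in \cite{TW17}. The statements above remain true if the colors are rotated and conjugated along with the legs.

\subsection{Partitions and words}

Let $P(l)$ be the set of partitions of $\{1,\ldots,l\}$. A word of length $l$ defines a partition, its \emph{kernel}, whose blocks are the positions of equal letters. We identify partitions with words up to renaming of the letters. The reverse of a word $X$ is denoted by $\bar X$. The following words play a special role, where $a,b$ are different letters.
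\begin{itemize}
\item The double singleton $ab$.
\item The four block $\pi_1=aaaa$.
\item The fat crossing $\pi_2=abbaabba$.
\item The pair positioner $aabaab$.
\end{itemize}
Two different letters $a,c$ of a word \emph{cross} if they occur in the order $a,c,a,c$ or $c,a,c,a$.

\subsection{Vectors associated to partitions}

Let $n\geq l\geq 1$ and $p\in P(l)$. Write $\ker i\geq p$ if the multi-index $i$ is constant on the blocks of $p$. We use the two unit vectors
\[\xi_p=n^{-|p|/2}\sum_{\ker i\geq p}e_i,\qquad \eta_p=(n)_{|p|}^{-1/2}\sum_{\ker i=p}e_i.\]
The $\xi_p$ form a basis of $\Fix_{S_n}(l)$, and the $\eta_p$ form an orthonormal basis. With $b=|p|$ we have $\langle\xi_p,\eta_p\rangle^2=(n)_b/n^b\geq1-b(b-1)/2n$. Therefore
\begin{equation}\label{EqClose}
\|\xi_p-\eta_p\|^2\leq\frac{b(b-1)}n\leq\frac{(l-\frac12)^2}n.
\end{equation}

\subsection{Easy and hyperoctahedral quantum groups}

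A homogeneous quantum group is \emph{easy} if there is a category of partitions $\cC$ such that each $\Fix_G(l)$ is spanned by the $\xi_p$ with $p\in\cC(l)$. The quantum group $H_n^+$ of \cite{BBC07} belongs to $\langle\pi_1\rangle$. Its self-adjoint generators are subject to
\begin{equation}\label{EqHn}
u_{ik}u_{jk}=u_{ki}u_{kj}=0\quad(i\neq j),\qquad\sum_ku_{ik}^2=\sum_ku_{ki}^2=1.
\end{equation}
We treat all $S_n\subset G\subset H_n^+$, including those for which $u$ is reducible. We say that $G$ is \emph{presented in degree $l$} if it is the largest quantum subgroup of $H_n^+$ fixing a given set of linear combinations of vectors $\xi_p$ on at most $l$ points.

\section{The history of the classification problem}\label{SectHistory}

We review what is known, and state the results that will be used later.

\subsection{The easy case}

The classification began in \cite{BS09}, went on in \cite{BCS10,We13,RW15} and was finished in \cite{RW16}. We write $\langle\pi_\infty\rangle$ for the union of the increasing sequence of categories $\langle\pi_k\rangle$.

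\begin{theorem}[{\cite[Sections 5 and 6]{RW16}}]\label{ThRW}
The categories of partitions which contain the four block, but neither the double singleton nor the pair positioner, are exactly the $\langle\pi_k\rangle$ with $1\leq k\leq\infty$. They are mutually different. The quantum group $H_n^{[\pi_k]}$ is defined by \eqref{EqHn} and by the relations that every $u_{ij}^2$ commutes with $ww^*$, for all monomials $w$ of length less than $k$ in the generators.
\end{theorem}

In particular, $G\subset H_n^+$ fixes $\xi_{\pi_2}$ if and only if the squares $u_{ij}^2$ commute with each other.

The four block and the double singleton generate all noncrossing partitions of even length. The corresponding quantum group is $\Z_2\times S_n^+$, see \cite{We13}. Here $u_{ij}=zu_{ij}^2$, where $z$ is a central group-like element with $z^2=1$. Putting $z=1$ yields $S_n^+$, whose category consists of all noncrossing partitions.

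\subsection{The group-theoretical case}

We call $S_n\subset G\subset H_n^+$ \emph{group-theoretical} if it fixes $\xi_{aabaab}$, or equivalently if the squares $u_{ij}^2$ are central. This implies $G\subset H_n^{[\pi_\infty]}$. These quantum groups are known without any easiness assumption. By \cite{RW15}, they are the semi-direct products of $S_n$ with the duals of the groups $\Z_2^{*n}/N$, where $N$ is an $S_n$-invariant normal subgroup. Many of them are not easy. Maa\ss en \cite{Ma20} described their intertwiners.

\subsection{The remaining cases}

Gromada and Weber \cite{GW20,GW22} found further non-easy quantum groups, partly by a computer search among linear combinations of short partitions. General restrictions have mostly been sought for the conjecture of Banica and Bichon \cite{BB09} that there is no quantum group strictly between $S_n$ and $S_n^+$. Banica \cite{Ba21} and McCarthy \cite{Mc26} exclude counterexamples given by relations with few terms or on few points. Our results allow any fixed number of points and arbitrary coefficients, and they do not assume this conjecture.

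\section{The leading partitions of a homogeneous quantum group}\label{SectLeading}

In this section, $G$ is any homogeneous quantum group. We write the proofs for $G\subset O_n^+$. They apply without change to $G\subset U_n^+$ once a coloring of the points is fixed.

Let $X$ be a word of length $m$ and let $B$ be a set of some of its letters. Suppose that $X$ has $r$ further letters. We define an isometry
\[v_X:(\C^n)^{\otimes B}\to(\C^n)^{\otimes m},\qquad e_\beta\mapsto n^{-r/2}\sum_\alpha e_{\alpha(X)},\]
where $\alpha$ runs through the extensions of $\beta:B\to\{1,\ldots,n\}$ to all letters of $X$. If $B$ is the set of common letters of two words $X$ and $Y$, then Frobenius reciprocity gives
\begin{equation}\label{EqThrough}
\xi_{X\bar Y}=n^{-|B|/2}\,v_Xv_Y^*.
\end{equation}
This is a form of the through-block decomposition of \cite{FW16}. The operator \eqref{EqThrough} has operator norm $n^{-|B|/2}$ and trace norm $n^{|B|/2}$.

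For an interval $J\subset\{1,\ldots,l\}$, let $t_p(J)$ be the number of blocks of $p$ which meet both $J$ and its complement.

\begin{lemma}\label{LemCut}
A partition $p\in P(l)$ is determined by the numbers $t_p(J)$.
\end{lemma}
\begin{proof}
For $r<s$ consider
\[d(r,s)=t_p([r,s))+t_p((r,s])-t_p([r,s])-t_p((r,s)).\]
A block which misses $r$ or $s$ contributes zero. A block which contains $r$ and $s$ and no point in between contributes at least one. So $p$ is the equivalence relation generated by the pairs with $d(r,s)>0$.
\end{proof}

\begin{lemma}\label{LemOffDiag}
If $p\neq q$ are in $P(l)$, then $|\langle E\xi_q,\xi_p\rangle|\leq n^{-1/2}$.
\end{lemma}
\begin{proof}
By Lemma \ref{LemCut} and by symmetry, we may assume that $t_p(J)<t_q(J)$ for some interval $J$. Rotate $J$ to the front and view both vectors as operators, cutting after $J$. By \eqref{EqContr} and \eqref{EqThrough},
\[|\langle E\xi_q,\xi_p\rangle|\leq\|\xi_q\|_{\mathrm{op}}\,\|\xi_p\|_{\mathrm{tr}}=n^{(t_p(J)-t_q(J))/2}\leq n^{-1/2}.\qedhere\]
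\end{proof}

So the projection $E$ is almost diagonal in the basis of partitions. This forces its diagonal entries to be close to zero or one.

\begin{definition}
For $l\leq n$ and $p,q\in P(l)$ put
\[\theta(p,q)=\langle E\eta_q,\eta_p\rangle=\sqrt{(n)_{|p|}(n)_{|q|}}\;h(u_{i_1j_1}\cdots u_{i_lj_l}),\]
where $\ker i=p$ and $\ker j=q$. We abbreviate $\theta(p)=\theta(p,p)$. A partition $p$ is a \emph{leading partition} of $G$ if $\theta(p)>\frac12$. The set of leading partitions in $P(l)$ is denoted by $\cL_G(l)$.
\end{definition}

\begin{theorem}\label{ThLeading}
If $n>8l^2N_l^2$, then $\dim\Fix_G(l)=|\cL_G(l)|$, and
\[\big|\theta(p,q)-\delta_{pq}1_{\cL_G(l)}(p)\big|\leq 3l/\sqrt n\qquad\text{for all }p,q\in P(l).\]
\end{theorem}
\begin{proof}
Lemma \ref{LemOffDiag} and \eqref{EqClose} give $|\theta(p,q)|\leq2l/\sqrt n$ for $p\neq q$. Since $\Fix_G(l)\subset\Fix_{S_n}(l)$, the matrix $\theta$ is an orthogonal projection of rank $\dim\Fix_G(l)$. Hence
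\[\theta(p)(1-\theta(p))=\sum_{q\neq p}|\theta(p,q)|^2\leq4l^2N_l/n.\]
It follows that $|\theta(p)-1_{\cL_G(l)}(p)|\leq8l^2N_l/n\leq3l/\sqrt n$. Summing over $p$, we see that the integers $\dim\Fix_G(l)$ and $|\cL_G(l)|$ differ by at most $8l^2N_l^2/n<1$.
\end{proof}

\begin{remark}\label{RemLeading}
Let $n>8l^2N_l^2$.
\begin{itemize}
\item[(a)] If $\xi_p$ is fixed, then $p\in\cL_G(l)$ by \eqref{EqClose}. Comparing dimensions, an easy quantum group with category $\cC$ has $\cL_G(l)=\cC(l)$.
\item[(b)] For $0<t\leq1$, the $l$-th moment of the truncated character $\sum_{i\leq tn}u_{ii}$ is $\sum_p\theta(p)(\lfloor tn\rfloor)_{|p|}/(n)_{|p|}$. Its difference from $\sum_{p\in\cL_G(l)}t^{|p|}$ tends to zero as $n\to\infty$, uniformly in $G$. In the easy case, this is the formula of \cite{BS09}.
\end{itemize}
\end{remark}

Under $\C^{nd}=\C^n\otimes\C^d$ we have $\xi_p=\xi_p\otimes\xi_p$. So every easy family $(G_n)$ satisfies $G_n\subset G_{nd}$ by means of the matrix $u\otimes1_d$. As a first application, we show that this property characterizes easiness.

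\begin{corollary}
Let $n_r\to\infty$, where $n_r$ divides $n_{r+1}$. Let $G_r$ be homogeneous quantum groups of dimension $n_r$ such that $G_r\subset G_{r+1}$ by means of $u\otimes1$. Then there is a category of partitions $\cC$ such that, for each $l$ and all large $r$, the space $\Fix_{G_r}(l)$ is spanned by the $\xi_p$ with $p\in\cC(l)$.
\end{corollary}
\begin{proof}
Let $\cC$ be the category of those $p$ for which $\xi_p$ is fixed by every $G_r$, and let $E_r$ be the projection $E$ for $G_r$. By assumption,
\[\Fix_{G_{r+1}}(l)\subset\Fix_{G_r}(l)\otimes(\C^{n_{r+1}/n_r})^{\otimes l}.\]
So $\|E_r\xi_p\|$ is non-increasing in $r$. If $p\notin\cC$, its limit is less than one, and hence zero by Theorem \ref{ThLeading} and \eqref{EqClose}. Thus $\cL_{G_r}(l)=\cC(l)$ for large $r$, and we compare dimensions.
\end{proof}

\section{Admissible sets of words and their depth}\label{SectWords}

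We cannot compose leading partitions freely. The contraction of two legs has norm $\sqrt n$, so it may turn an error term into a main term. The next definition lists operations for which this does not happen.

\begin{definition}
A set $\cL$ of partitions is \emph{admissible} if the following holds.
\begin{itemize}
\item[(A1)] It contains the empty word and is closed under rotation and reversal.
\item[(A2)] Let $X,Y,Z$ be words such that any two of them have the same set $B$ of common letters. If $X\bar Y\in\cL$ and $Y\bar Z\in\cL$, then $X\bar Z\in\cL$.
\item[(A3)] If $a$ does not occur in $X$, then $X\in\cL$ if and only if $aaX\in\cL$.
\item[(A4)] We have $aX\in\cL$ if and only if $aaaX\in\cL$.
\end{itemize}
\end{definition}

Every category of partitions containing the four block is admissible.

Let $G_\nu$ be homogeneous quantum groups whose dimensions tend to infinity. We say that they \emph{converge to $\cL$} if for each $l$ we have $\cL_{G_\nu}(l)=\cL(l)$ for large $\nu$. Every such sequence has a convergent subsequence, since the sets $P(l)$ are finite. By Theorem \ref{ThLeading} and \eqref{EqClose}, we then have $p\in\cL$ if and only if the distance from $\xi_p$ to the fixed vectors of $G_\nu$ tends to zero.

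\begin{proposition}\label{PropAdm}
If homogeneous quantum groups $G_\nu\subset H_{n_\nu}^+$ converge to $\cL$, then $\cL$ is admissible.
\end{proposition}
\begin{proof}
Property (A1) follows from the symmetries of $\Fix_G(l)$. For (A3) and (A4), note that $\zeta\mapsto\xi_{aa}\otimes\zeta$ and $e_i\mapsto e_i\otimes e_i\otimes e_i$ are isometric intertwiners. They commute with $E$, so they preserve the distance to the fixed vectors.

For (A2), put $T=v_Xv_Y^*$ and $T'=v_Yv_Z^*$. Then $TT'=v_Xv_Z^*$, and $E(T)E(T')$ is an intertwiner. As $T'$ and $E(T)$ are contractions, the Hilbert--Schmidt norms satisfy
\[\|TT'-E(T)E(T')\|_2\leq\|T-E(T)\|_2+\|T'-E(T')\|_2.\]
Divide by $n_\nu^{|B|/2}$ and use \eqref{EqThrough}.
\end{proof}

For the rest of this section, $\cL$ is an admissible set. We use (A1) without mention. The first lemma is the mirror construction from the proof of \cite[Lemma 4.4]{RW16}.

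\begin{lemma}[The Mirror Lemma]\label{LemMirror}\leavevmode
\begin{itemize}
\item[(a)] If $XY\in\cL$, then $X\overline{X'}\in\cL$. Here $X'$ arises from $X$ by giving new names to the letters which do not occur in $Y$.
\item[(b)] If $aXaY\in\cL$, then $aXaa\overline{X'}a\in\cL$. Here the letters which do not occur in $aY$ are renamed.
\end{itemize}
\end{lemma}
\begin{proof}
The words $XY$ and $X'Y$ define the same partition. So (a) follows from (A2), applied to $X,\bar Y,X'$. For (b), apply (a) to $(aXa)(aaY)$, which is in $\cL$ by (A4).
\end{proof}

Although we cannot contract arbitrary neighbouring points, the Mirror Lemma allows us to do so if they carry the same letter.

\begin{lemma}[The Erasing Lemma]\label{LemErase}
If $aaW\in\cL$, then $W\in\cL$.
\end{lemma}
\begin{proof}
If $a$ does not occur in $W$, this is (A3). Otherwise write $W=XaY$. The Mirror Lemma, applied to the rotated word $aXaYa$, gives $aXaa\overline{X'}a\in\cL$. After rotation and reversal, this reads
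\[(X'a)\,\overline{(aaXa)}\in\cL.\]
We also have $(aaXa)(aaY)\in\cL$ by (A4). Any two of the words $X'a$, $aaXa$ and $\bar Yaa$ share exactly the letter $a$ and the common letters of $X$ and $Y$. So $X'aaaY\in\cL$ by (A2), and $X'aY\in\cL$ by (A4). This is the partition $W$.
\end{proof}

\begin{definition}
A \emph{tree word} is the list of edges traversed by a closed walk in a tree, different edges being different letters. If it is noncrossing, its \emph{depth} is one. Otherwise, its depth is the largest number of edges in a path of the tree whose first and last edge cross in the word. We denote by $\cT_k$ the set of tree words of depth at most $k$, for $1\leq k\leq\infty$.
\end{definition}

This is a variant of the colored trees and the number $\operatorname{wdepth}$ of \cite{RW16}. Any word can be read as a walk in the Cayley tree of the free product of copies of $\Z_2$, one for each letter. It is a tree word if and only if this walk is closed and each letter labels only one of its edges.

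\begin{proposition}\label{PropNonTree}
If $\cL\not\subset\cT_\infty$, then $\cL$ contains the double singleton, or it contains both $\pi_2$ and $baabcaac$.
\end{proposition}
\begin{proof}
Suppose that $ab\notin\cL$. Then no word in $\cL$ has a letter which occurs only once, by the Mirror Lemma applied to this letter.

Let $p\in\cL\setminus\cT_\infty$, and read it in the Cayley tree. Assume that each letter labels only one edge of the walk. Then the walk is not closed. Erasing pairs, we obtain a nonempty word in $\cL$ whose letters are mutually different, a contradiction.

Hence $p$ has a subword $aXa$ such that $a$ does not occur in $X$ and $X$ is not a closed walk. By the Erasing Lemma, we may assume that $X$ is nonempty and has no two equal neighbouring letters. Passing to a shortest subword of $aXa$ which contains some letter twice, we may even assume that $X=bU$ consists of mutually different letters. Each of them occurs again outside of $aXa$. So Lemma \ref{LemMirror}(b) gives $abUaa\bar Uba\in\cL$, and by rotation
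\[(baab)(Uaa\bar U)\in\cL.\]
We now mirror the subword $baab$. Lemma \ref{LemMirror}(a) yields $baabcaac$, and Lemma \ref{LemMirror}(b) yields $baabbaab=\pi_2$.
\end{proof}

We turn to the tree words. In Steps 2 and 3 below we follow the strategy of \cite[Lemma 5.2]{RW16}, where a pair $aa$ is moved through a product of V-shaped words. We have to make sure that only admissible operations are used.

\begin{proposition}\label{PropTree}
Let $k=\sup\{j\mid\pi_j\in\cL\}$. Then $\cL\cap\cT_\infty=\cT_k$.
\end{proposition}
\begin{proof}
We have $\pi_1\in\cL$ by (A3) and (A4). The Erasing Lemma shows that $\pi_j\in\cL$ for all finite $j\leq k$.

\step{1}{Every tree word in $\cL$ has depth at most $k$.}

Let $a_1,\ldots,a_j$ be a path from a vertex $x$ to a vertex $y$ such that $a_1$ and $a_j$ cross. The walk visits $x,y,x,y$ in this cyclic order. Cut it at these four visits and erase pairs in each piece. Each piece becomes $a_1\ldots a_j$ or its reverse. Hence $\pi_j\in\cL$ and $j\leq k$. This argument also shows that a tree word of depth $j\geq2$ has length at least $4j$.

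\step{2}{Moving a pair.}

Write $X\sim X'$ if the words $X$ and $X'$ have the same letters and if
\[XZ\in\cL\iff X'Z\in\cL\]
for every word $Z$ containing all of these letters. By rotation, this equivalence relation is preserved under multiplication by words on either side. We have $a\sim aaa$ by (A4). If $X$ and $X'$ have the same letters and $X'\bar X\in\cL$, then $X\sim X'$ by (A2).

A \emph{V of height $m$} is a word $V=b_1\ldots b_mb_m\ldots b_1$ with mutually different $b_i$. If $a$ does not occur in $V$, then $aaVaaV$ is a rotation of $\pi_{m+1}$. Hence
\begin{equation}\label{EqV}
aaV\sim Vaa\qquad\text{if }m<k.
\end{equation}
Let $X$ be a closed walk in a tree which stays within distance $m<k$ of its starting point. We claim that $X$ is equivalent to a product of V's of height at most $m$. This is clear for $m=0$. In general, $X$ is a product of words $bYb$, where $Y$ is a closed walk which avoids $b$ and stays within distance $m-1$ of its starting point. If $Y$ is empty, $bYb$ is a V. Otherwise $Y\sim V_1\cdots V_r$ by induction. Using $b\sim bbb$ and \eqref{EqV}, we get
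\[bYb\sim(bV_1b)\cdots(bV_rb).\]
This proves the claim. Applying \eqref{EqV} again, we conclude that $aaX\sim Xaa$ whenever $a$ does not occur in $X$.

\step{3}{Every $p\in\cT_k$ is in $\cL$.}

We use induction on the length. Note that $\cT_k$ is closed under rotation, reversal and erasing pairs, and that a nonempty tree word has two equal neighbouring letters. If some rotation of $p$ is $aaW$, where $a$ does not occur in $W$, we are done by (A3).

Otherwise, among all rotations of $p$ and $\bar p$ choose one of the form
\[aaXaY\]
with $X$ as short as possible. Then $X$ avoids $a$. So $X$ and $aY$ are closed walks starting at the same endpoint $x$ of $a$.

Consider the subtree covered by $X$, with root $x$, and let $b$ be an edge leading to one of its leaves. Then $bb$ is a subword of $X$. The letter $b$ has a third occurrence in $p$, and by minimality it is not in $X$. So it is in $Y$, which has two consequences. First, $b$ crosses $a$, and hence the leaf has distance less than $k$ from $x$. Second, the walk $aY$ traverses all edges between $x$ and this leaf.

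As this holds for every leaf, Step 2 applies to $X$, and $aY$ contains all letters of $aaX$. Therefore $aaXaY\in\cL$ if and only if $XaaaY\in\cL$. By (A4) this is equivalent to $XaY\in\cL$, which holds by induction.
\end{proof}

\begin{corollary}\label{CorTk}
We have $\cT_k=\langle\pi_k\rangle$ for $1\leq k\leq\infty$.
\end{corollary}
\begin{proof}
The category $\langle\pi_k\rangle$ is admissible. By Theorem \ref{ThRW}, it contains neither the double singleton, nor the pair positioner, nor any $\pi_j$ with $j>k$. It does not contain $baabcaac$ either, since joining the neighbouring blocks $c$ and $a$ by means of the four block and erasing a pair would give the pair positioner. Now apply Propositions \ref{PropNonTree} and \ref{PropTree}.
\end{proof}

\section{Classification of hyperoctahedral quantum groups}\label{SectClass}

It remains to understand the words in Proposition \ref{PropNonTree}. They are so short that we can pass from leading partitions to exact relations.

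\begin{lemma}\label{LemFat}
Let $S_n\subset G\subset H_n^+$ with $n>512N_8^2$. If $\pi_2\in\cL_G(8)$, then the squares $u_{ij}^2$ commute.
\end{lemma}
\begin{proof}
Let $W$ be the span of all vectors $e_{aabbccdd}$ with $1\leq a,b,c,d\leq n$. It is invariant under $H_n^+$. Its $S_n$-fixed vectors have a basis indexed by the $15$ partitions of four points, and the $14$ noncrossing ones span its $H_n^+$-fixed vectors. Suppose that the squares do not commute. Then $G$ does not fix the last basis vector $\xi_{aabbaabb}$, so $G$ and $H_n^+$ have the same fixed vectors in $W$. Hence they have the same value of $\theta(aabbaabb)=\theta(\pi_2)$. By Remark \ref{RemLeading}(a), it is at most $\frac12$.
\end{proof}

\begin{lemma}\label{LemOrbital}
Let $n\geq5$, and let $S_n\subset G\subset H_n^+$ have commuting squares. If $G$ is not group-theoretical, then
\[\theta(baabcaac)=\frac{n-2}{(n-1)^2}.\]
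\end{lemma}
\begin{proof}
Let $Q$ be the span of the vectors $e_{baab}$ with $a\neq b$. It is invariant, because the projection onto it is a linear combination of $\xi_{\pi_2}$ and $\xi_{aaaaaaaa}$. We index its basis by the pairs $(b,a)$. The coefficients of this representation are the elements $u_{bb'}u_{aa'}^2u_{bb'}$. They are projections, and by \eqref{EqHn} each row and each column sums to one.

So we have a quantum permutation group. By \cite{LMR20}, its commutant $\End_G(Q)$ is spanned by $0$-$1$-matrices, the \emph{orbitals}, whose supports partition the set of all entries. In particular, it is closed under transposition and under the entrywise product. Each orbital is a union of $S_n$-orbits.

Write the entries as $((b,a),(c,d))$. The indicator matrix $\Phi$ of $\{b=c\}$ is in $\End_G(Q)$, as one sees by contracting the two middle legs. The set $\{b\neq c\}$ consists of five $S_n$-orbits. One is formed by the entries with four different indices, and the others are
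\begin{align*}
R_1&=\{d=a\},& R_2&=\{c=a,\ d\neq b\},\\
R_3&=\{c\neq a,\ d=b\},& R_4&=\{c=a,\ d=b\}.
\end{align*}

\step{1}{The indicator matrix of $\{c=a\}$ is not in $\End_G(Q)$.}

Otherwise, the sum of all $e_{baabadda}$ with $b\neq a\neq d$ would be fixed. Contracting $dd$, we find that $\sum_{a\neq b}e_{baabaa}$ is fixed. Adding $\sum_ae_{aaaaaa}$ shows that $G$ is group-theoretical.

\step{2}{The set $\{b\neq c\}$ is a single orbital.}

Assume the contrary. Then $\End_G(Q)$ contains a nonzero matrix $A=\sum_{i=1}^4\epsilon_iR_i$ with $\epsilon_i\in\{0,1\}$. The entries of $A\Phi$ are
\[0\ \text{ if }c=b,\qquad(n-2)\epsilon_2+\epsilon_4\ \text{ if }c=a,\qquad\epsilon_1+\epsilon_3\ \text{ otherwise}.\]
By Step 1, the last two values agree. As $n\geq5$, this forces $\epsilon_2=0$. The same argument for the transpose gives $\epsilon_3=0$, and then $\epsilon_1=\epsilon_4$. So $A=R_1+R_4$ is the only possibility.

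In the graph with adjacency matrix $R_1+R_4$, the neighbours of $(b,a)$ are $(a,b)$ and the $(c,a)$ with $c\neq a,b$. An edge in $R_1$ thus lies in $n-3$ triangles, and an edge in $R_4$ lies in none. The entrywise product of $A$ and $A^2$ is therefore $(n-3)R_1$. Hence $R_1\in\End_G(Q)$, which we have just excluded.

\medskip
Finally, $\eta_{baabcaac}$ is the normalized indicator function of $R_1$, and $E$ acts on $Q\otimes Q$ by averaging over the orbitals. Since $R_1$ has $n(n-1)(n-2)$ elements and $\{b\neq c\}$ has $n(n-1)^3$, the formula follows.
\end{proof}

We are ready to prove the main theorem.

\begin{theorem}\label{ThMain}
For every $l$ there is an $n_0$ such that for $n\geq n_0$ and $S_n\subset G\subset H_n^+$ one of the following holds.
\begin{itemize}
\item[(i)] $G$ is group-theoretical.
\item[(ii)] There is $G'\in\{S_n^+,\Z_2\times S_n^+\}$ with $\Fix_G(m)=\Fix_{G'}(m)$ for all $m\leq l$.
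\item[(iii)] There is a finite $k$ with $\cL_G(m)=\langle\pi_k\rangle(m)$ for all $m\leq l$. In particular, $\Fix_G(m)$ has the same dimension as for $H_n^{[\pi_k]}$.
\end{itemize}
\end{theorem}
\begin{proof}
Otherwise, there are counterexamples $G_\nu$ whose dimensions $n$ tend to infinity. We may assume that they converge to a set $\cL$, which is admissible by Proposition \ref{PropAdm}. No $G_\nu$ is group-theoretical. All statements below are meant for large $\nu$.

\medskip\noindent\textbf{\emph{Case 1.} The double singleton is not in $\cL$.}

Assume that $\cL\not\subset\cT_\infty$. By Proposition \ref{PropNonTree}, it contains $\pi_2$ and $baabcaac$. By Lemma \ref{LemFat}, the squares commute in $\mathcal O(G_\nu)$. But then $\theta(baabcaac)\to0$ by Lemma \ref{LemOrbital}, a contradiction.

So $\cL=\langle\pi_k\rangle$ for some $k\leq\infty$, by Proposition \ref{PropTree} and Corollary \ref{CorTk}. On at most $l$ points, we may replace $k=\infty$ by $k=l$. Thus $G_\nu$ satisfies (iii), contrary to our assumption.

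\medskip\noindent\textbf{\emph{Case 2.} The double singleton is in $\cL$.}

Now $\dim\Fix_{G_\nu}(2)=2$ by Theorem \ref{ThLeading}, so $\xi_{ab}$ is fixed. Hence $G_\nu\subset\Z_2\times S_n^+$ and $u_{ij}=zu_{ij}^2$ with $z$ central. If the squares commuted, they would be central. So $\pi_2\notin\cL$ by Lemma \ref{LemFat}, and $\cL\cap\cT_\infty=\cT_1$.

For a word $p$, let $p^{(2)}$ arise by writing each letter twice. This is a closed walk in a star, and it is noncrossing if and only if $p$ is. If $p$ has even length, then $\theta(p)=\theta(p^{(2)})$, as $z^2=1$. So the words of even length in $\cL$ are exactly the noncrossing ones.

Suppose that $p\in\cL$ has odd length. The Mirror Lemma with empty $Y$ gives $p\overline{p'}\in\cL$, so $p$ is noncrossing. Then $E\xi_p=h(z)\xi_p$, and hence $h(z)\neq0$. Since $z$ is group-like, we get $z=1$ and $G_\nu\subset S_n^+$.

Whether or not such a $p$ exists, $G_\nu$ is contained in one of the two quantum groups $G'$, and $\cL$ is the category of this $G'$. Comparing dimensions with Theorem \ref{ThLeading} gives (ii), again a contradiction.
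\end{proof}

For quantum groups presented in bounded degree, the theorem has exact consequences. Part (a) below extends \cite[Proposition 3.7]{RW16} to linear combinations of partitions, and part (b) does the same for the subcategories of $\langle\pi_\infty\rangle$ in Theorem \ref{ThRW}.

\begin{corollary}\label{CorExact}
For every $l$ and all sufficiently large $n$, the following holds for each $G\subset H_n^+$ presented in degree $l$.
\begin{itemize}
\item[(a)] Either $G$ is one of $H_n^+$, $\Z_2\times S_n^+$ and $S_n^+$, or its squares commute.
\item[(b)] If the presentation involves only partitions from $\langle\pi_\infty\rangle$, then $G=H_n^{[\pi_k]}$ for some finite $k$.
\end{itemize}
\end{corollary}
\begin{proof}
We may assume $l\geq8$. Two quantum groups presented in degree $l$ coincide if they have the same fixed vectors on at most $l$ points.

(a) In case (i) of Theorem \ref{ThMain} the squares commute, and in case (ii) we get $G=G'$. In case (iii) with $k=1$, comparing dimensions gives $G=H_n^+$. For $k\geq2$ we use Lemma \ref{LemFat}.

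(b) Here $G\supset H_n^{[\pi_\infty]}$, so $\Fix_G(m)$ lies in the span of the $\xi_p$ with $p\in\cT_\infty(m)$. This excludes (i) and (ii). Choose $k$ minimal in (iii). Since a tree word of depth $j\geq2$ has length at least $4j$, we have $4k\leq l$ and $\cT_\infty(4k)=\cT_k(4k)$. By its dimension, $\Fix_G(4k)$ is then the whole span, and it contains $\xi_{\pi_k}$. So $G\subset H_n^{[\pi_k]}$, and comparing dimensions once more gives equality.
\end{proof}

\section{The associated algebras and new examples}\label{SectExamples}

We now show that in Theorem \ref{ThMain}(iii) the fixed vectors of $G$ need not be those of $H_n^{[\pi_k]}$. For this we need representations on Hilbert spaces.

Consider the Cayley tree of $\Gamma=\Z_2^{*n}$. Its vertices are the reduced words in $1,\ldots,n$, and its edges carry the standard labels $1,\ldots,n$. Let $f_i$ be the edge with label $i$ at the root. A \emph{proper labelling} of a subtree assigns labels $1,\ldots,n$ to its edges such that adjacent edges have different labels. The next lemma describes operator-valued proper labellings. See \cite{RV22} for a general link between quantum automorphisms of Cayley graphs and compact quantum groups.

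\begin{lemma}\label{LemRep}
Let $g$ be a unitary representation of $\Gamma$. Let $r_{f,j}$ be projections, indexed by the edges $f$ and by $1\leq j\leq n$, such that
\begin{itemize}
\item $g_vr_{f,j}g_v^*=r_{vf,j}$ for all $v\in\Gamma$,
\item all rows and columns of the matrix $(r_{f_i,j})_{i,j}$ sum to one,
\item $r_{f,j}$ and $r_{f',j'}$ commute if $f$ and $f'$ lie on a path with at most $k$ edges.
\end{itemize}
Then $u_{ij}\mapsto r_{f_i,j}g_i$ is a representation of $\mathcal O(H_n^{[\pi_k]})$. If the walk $x_1\ldots x_m$ from the root has the edges $f^1,\ldots,f^m$, then
\begin{equation}\label{EqMonomial}
u_{x_1y_1}\cdots u_{x_my_m}\mapsto r_{f^1,y_1}\cdots r_{f^m,y_m}\,g_{x_1\ldots x_m}.
\end{equation}
\end{lemma}
\begin{proof}
The generator $i$ fixes the edge $f_i$, so $g_i$ commutes with $r_{f_i,j}$. Hence the images are self-adjoint and satisfy \eqref{EqHn}. Moving all $g_i$ to the right gives \eqref{EqMonomial}. For $m<k$, the edges $f_i,f^1,\ldots,f^m$ form a walk of length at most $k$, so all their projections commute. This yields the relations of Theorem \ref{ThRW}.
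\end{proof}

Our example is a sign twist of the relation $\pi_8$, in the spirit of the anticommutative orthogonal group of \cite{BBC07}. Let $n\geq4$, let $\Omega$ be the set of reduced words of length four, and let $Q$ be the span of the vectors $e_{x\bar x}$ with $x\in\Omega$. The projection onto $Q$ is built from $\pi_4$ and the four block, so $Q$ is invariant under $H_n^{[\pi_7]}$. This representation has the coefficients
\[w_{xy}=(u_{x_1y_1}\cdots u_{x_4y_4})(u_{x_1y_1}\cdots u_{x_4y_4})^*.\]
The flip $\Sigma$ of $Q\otimes Q$ corresponds to the vector $\sum_{x,y\in\Omega}e_{x\bar xy\bar yx\bar xy\bar y}$. Up to a scalar, it is the compression to $Q^{\otimes4}$ of a rotation of $\xi_{\pi_8}$.

Let $\tau$ be the involution of $\Omega$ which exchanges $abca$ with $abcb$ for all mutually different $a,b,c$, and fixes the other words. Let $Q_i^+$ and $Q_i^-$ be its eigenspaces in the span of the words beginning with $i$. Denote by $\Pi$ the projection onto $\bigoplus_{i\neq j}Q_i^-\otimes Q_j^-$, and put
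\[R=(1-2\Pi)\Sigma.\]
This operator commutes with the hyperoctahedral group $H_n$. In particular, it is a linear combination of partitions on $32$ points.

\begin{theorem}\label{ThExample}
Let $G$ be the largest quantum subgroup of $H_n^{[\pi_7]}$ for which $R$ is an intertwiner. Then $H_n\subset G$, and $G$ does not fix $\xi_{\pi_8}$. For large $n$ we have $\pi_8\in\cL_G(32)$, and $G$ is neither easy nor group-theoretical.
\end{theorem}
\begin{proof}
The rank of $\Pi$ is $O(n^6)$, while $Q\otimes Q$ has dimension $n^2(n-1)^6$. So after normalization and rotation, the distance from $R$ to $\xi_{\pi_8}$ tends to zero. Hence $\pi_8\in\cL_G(32)$ for large $n$.

It suffices to find a representation of $\mathcal O(G)$ in which $\Sigma$ does not commute with $w^{\otimes2}$. Then $\xi_{\pi_8}$ is not fixed, so $G$ is not group-theoretical, and by Remark \ref{RemLeading}(a) it is not easy.

\step{1}{A twisted matrix.}

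Let $D$ be the ball of radius four around the root, and let $K$ be its automorphism group. It acts on $\Omega$ and contains $\tau$. Let $F$ be the matrix over $C(K)$ with $F_{xy}(\kappa)=\delta_{\kappa(x),y}$. Let $c_1,\ldots,c_n$ be anticommuting self-adjoint unitaries in a matrix algebra $M$. Define the self-adjoint unitary $U\in\End(Q)\otimes M$ to be $1$ on $Q_i^+$ and $c_i$ on $Q_i^-$. The anticommutation means that
\[RU^{\otimes2}=U^{\otimes2}\Sigma,\qquad\Sigma U^{\otimes2}=U^{\otimes2}R.\]
Let $U'$ be built in the same way from a second copy $c_1',\ldots,c_n'$, and consider
\[\tilde w=UFU'\in\End(Q)\otimes M\otimes C(K)\otimes M.\]
Since $\Sigma$ commutes with $F^{\otimes2}$, the operator $R$ commutes with $\tilde w^{\otimes2}$.

Assume that $\Sigma$ commutes with $\tilde w^{\otimes2}$, too. Then so does $\Pi$. As $\Pi$ commutes with $U^{\otimes2}$ and $U'^{\otimes2}$, its range is then invariant under $K$. This is false for the element of $K$ which exchanges $1231$ with $1234$ and fixes all other vertices.

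\step{2}{Projections on the ball.}

If $f$ is the $m$-th edge of $x\in\Omega$, put
\[r_{f,j}=\sum_{y:\,y_m=j}\tilde w_{xy}.\]
At a point $\kappa\in K$, the rows $x$ of $\tilde w$ with $x_1=i$ involve only the two commuting elements $c_i$ and $c'_{\kappa(i)}$. At each pair of their eigenvalues, they are the corresponding rows of the permutation matrix of one of $\kappa,\tau\kappa,\kappa\tau,\tau\kappa\tau$. These four automorphisms agree on the ball of radius three. We deduce the following.
\begin{itemize}
\item For $m\leq3$, the projection $r_{f,j}$ lies in $C(K)$ and does not depend on the choice of $x$. The rows and columns of $(r_{f_i,j})$ sum to one.
\item If $x$ has the edges $f^1,\ldots,f^4$, then $\tilde w_{xy}=r_{f^1,y_1}\cdots r_{f^4,y_4}$.
\item Let $D_i=D\cap iD$ be the union of the ball of radius three and the branch $i$ of $D$. The $r_{f,j}$ with $f$ in $D_i$ commute, and their joint spectrum is the set of all proper labellings of $D_i$.
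\end{itemize}
For the last point, note that the proper labellings of $D_i$ are exactly the pullbacks of the standard labels under the elements of $K$.

\step{3}{Extension to the tree.}

Represent $M\otimes C(K)\otimes M$ faithfully and with infinite multiplicity on a separable Hilbert space. The generator $i$ of $\Gamma$ maps $D_i$ onto itself, so it induces an involution of the proper labellings of $D_i$. All joint eigenspaces from Step 2 are infinite dimensional. Hence there is a self-adjoint unitary $g_i$ with
\[g_ir_{f,j}g_i=r_{if,j}\qquad\text{for all edges $f$ of }D_i.\]
The $g_i$ define a representation of the free product $\Gamma$.

We put $r_{vf_i,j}=g_vr_{f_i,j}g_v^*$ for all $v\in\Gamma$. This is well defined since $g_i$ commutes with $r_{f_i,j}$. It agrees with Step 2 on $D$, by induction on the distance from the root. Every path with at most seven edges lies in a translate of some $D_i$. So Lemma \ref{LemRep} gives a representation of $\mathcal O(H_n^{[\pi_7]})$, and it maps $w$ to $\tilde w$ by \eqref{EqMonomial}. By Step 1, this is the representation of $\mathcal O(G)$ that we need.
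\end{proof}

\begin{remark}\label{RemSign}
In Theorem \ref{ThMain}, the bound $n_0$ must depend on $l$. Let $n\geq4$. The element $s=\det(u_{ij}^2)$ of $\mathcal O(H_n^{[\pi_\infty]})$ is group-like, so making it central defines a quantum subgroup $G\supset H_n$.

Let $\sigma\in S_n$ fix $n$, and let $\lambda$ be the proper labelling obtained by applying $\sigma$ to the standard labels on one side of the edge $f_n$. Use Lemma \ref{LemRep} with the left regular representation and with $r_{f,j}\delta_v=\delta_{\lambda(v^{-1}f),j}\,\delta_v$. If $\sigma$ is a $3$-cycle, then $s\mapsto1$ while the squares are not central. If $\sigma$ is a transposition, then the image of $s$ is not central. So $G$ is a proper quantum subgroup of $H_n^{[\pi_\infty]}$ which is not group-theoretical. For some $l$, it has more fixed vectors than any $H_n^{[\pi_k]}$, and none of (i), (ii) and (iii) holds.
\end{remark}

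\begin{remark}
We do not know whether the quantum groups of Theorem \ref{ThMain}(iii) which are presented in bounded degree are always monoidally equivalent to some $H_n^{[\pi_k]}$.
\end{remark}

\end{document}
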